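# The High-SNR Secret-Key Capacity of Reciprocal Fading Channels: Optimality of Separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study secret-key agreement over a two-way, non-coherent Rayleigh block-fading channel with coherence period $T$, whose forward and reverse gains have correlation $\rho$. The best known bounds on the capacity, due to Khisti, differ by $2/T$ nats at high signal-to-noise ratio (SNR). We close this gap for every $T\ge1000$. With or without public discussion, the high-SNR capacity equals $\frac1T\log\frac1{1-\rho^2}+\frac{2(T-1)}T$, so training followed by randomness sharing is optimal at a finite coherence period. The converse allows arbitrary interaction. For every $T\ge8$ we reduce the gap to at most $5.6\,T^{-3/2}$. For protocols that do not use feedback within a coherence block, we close it for every $T\ge4$.

## I. Introduction

Two wireless terminals can build a secret key from their correlated channel gains, and from random symbols that they send to each other. Khisti [1] combined these resources in a separation scheme, which spends one symbol of each coherence block on a pilot and the rest on random symbols. He also proved an upper bound, in which each receiver is given its channel gain for free. For Rayleigh fading at high SNR the two bounds differ by two nats per block, which is the value of one random symbol in each direction. A gap of order $1/T$ remains in the journal paper [2], and we know of no later reduction.

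The question left open is whether the pilot symbols must be lost. Counting degrees of freedom does not answer it, because the capacity is bounded in the SNR. Weak inputs remain competitive at any power, and the terminals may use feedback to decide when and how strongly to train.

In this paper we prove that the whole loss is unavoidable once $T\ge1000$, and we obtain partial results for shorter blocks. We bound the receiver's output entropy by a fixed causal predictor built from the eavesdropper's observation. The predictor is a mixture over the ratio of the two channel gains. We bound this mixture from below by perturbing the true posterior law of the ratio, with a perturbation that works for every history of the protocol.

Several ingredients come from earlier work. Tracking the conditional mutual information between the terminals goes back to [3], [4]; see [5] for a general treatment. Auxiliary output densities are standard for non-coherent channels [6]. Our predictor is a Bayes predictive density under a flat prior on the input, of the kind studied for the Gaussian location model in [7]. Exchanging a variable with a posterior sample is known as the Nishimori identity [8]. In other related work, [9] treats one-way non-coherent key agreement under i.i.d. fading, and [10], [11] study the high-SNR behavior of multi-antenna schemes.

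## II. System Model and Main Results

We use the model of [1] with Rayleigh fading. At time $i$, the terminals $A$ and $B$ and the eavesdropper $E$ observe
$$
\begin{aligned}
y_B(i)&=h_{AB}x_A(i)+n_B(i), & y_A(i)&=h_{BA}x_B(i)+n_A(i),\\
z_{AE}(i)&=g_{AE}x_A(i)+n_{AE}(i), & z_{BE}(i)&=g_{BE}x_B(i)+n_{BE}(i).
\end{aligned}
$$
The noises are i.i.d. $\mathcal{CN}(0,1)$. The gains are constant over blocks of $T$ symbols and independent across blocks. The pair $(h_{AB},h_{BA})$ is $\mathcal{CN}(0,\Sigma)$, with unit variances and correlation $\rho\in[0,1)$. The pair $(g_{AE},g_{BE})$ is independent of it, has $\mathcal{CN}(0,1)$ marginals, and is revealed only to $E$. No terminal is told $h_{AB}$ or $h_{BA}$. Each input has average power at most $P$. Logarithms are natural, and $\mathsf H$ denotes differential entropy.

**Definition 1.** The *view* of a terminal consists of its private randomness and everything it has observed. The private randomness of $A$ is independent of that of $B$. Each input is a function of the sender's current view. After $N$ channel uses, the terminals compute keys $k_A,k_B$ from their views, in an alphabet of size $e^{O(N)}$. A rate $R$ is achievable if $\Pr(k_A\ne k_B)\to0$, $I(k_A;V_E)=o(N)$ and $\liminf H(k_A)/N\ge R$, where $V_E$ is the view of $E$.

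The capacity $C(P)$ is the supremum of achievable rates. We write $C_{\rm PD}(P)$ when unlimited public discussion is allowed before and after every channel use. A protocol is *blockwise* if the inputs of each block are fixed when that block begins. They may depend arbitrarily on earlier blocks and earlier discussion. $\square$

Define
$$
R^\star=\frac1T\log\frac1{1-\rho^2}+\frac{2(T-1)}T .
$$
As $P\to\infty$, the lower bounds of [1] tend to $R^\star$, and the upper bound [1, Theorem 1] tends to $R^\star+2/T$.

### A. Upper Bound: Long Coherence Periods

**Theorem 1.** *If $T\ge1000$, then $C(P)\le C_{\rm PD}(P)\le R^\star$ for every $P$.*

**Remark 1.** Some condition on $T$ is necessary. For $T=1$ and $\rho=0$ we have $R^\star=0$. However, the rate $I(x_A;y_B|z_{AE},g_{AE})$ is achievable with public discussion [3], [4], and it is positive for an on-off input. We have not optimized the constant $1000$.

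Theorem 1 is proved in Section III.

### B. Upper Bounds: Shorter Coherence Periods

**Theorem 2.** *If $T\ge8$, then for every $P$,*
$$C(P)\le C_{\rm PD}(P)\le R^\star+5.6\,T^{-3/2}<R^\star+2/T .$$

**Theorem 3.** *If $T\ge4$, no blockwise protocol achieves a rate above $R^\star$, at any power, even with public discussion.*

The proofs are in Sections IV and V. Together with the separation scheme of [1], the three theorems give the following result, proved in Section VI.

**Corollary 1.** *For $T\ge1000$,*
$$\lim_{P\to\infty}C(P)=\lim_{P\to\infty}C_{\rm PD}(P)=R^\star .$$
*For $T\ge8$, both limits lie in $[R^\star,R^\star+5.6\,T^{-3/2}]$. If protocols are required to be blockwise, both equal $R^\star$ for $T\ge4$.*

### Numerical Comparison

The table shows the high-SNR gap between the upper and lower bounds, in nats per block.

| | $T=4$ | $T=10$ | $T=100$ | $T\ge1000$ |
|---|---|---|---|---|
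| Bounds of [1] | 2 | 2 | 2 | 2 |
| This paper, all protocols | no improvement | 1.78 | 0.56 | 0 |
| This paper, blockwise protocols | 0 | 0 | 0 | 0 |

Our bounds do not depend on $P$, so the upper bound of [1] remains smaller at low SNR.

## III. Proof of Theorem 1

Subsections A and B apply to every $T$ and will be used for all three theorems. We will use the inequality [12, 5.1.20]
$$
\int_0^\infty\frac{e^{-s}}{c+s}\,ds\le\log(1+1/c),\qquad c>0. \tag{1}
$$

### A. Reduction to a Single Link

Fix a block and number its symbols $1,\dots,T$. Inputs and public messages are functions of earlier views. Hence the likelihood of the views depends on the current gains $(h_{AB},h_{BA})$ only through the Gaussian channel densities. Given the views after $i$ symbols, these gains are therefore complex Gaussian with covariance
$$
K_i=\big(\Sigma^{-1}+\operatorname{diag}(\|x_A^i\|^2,\|x_B^i\|^2)\big)^{-1}.
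$$
This holds whether or not we include the view of $E$.

Write the link from $A$ to $B$ in this block as
$$y=hx+n,\qquad z=gx+n_E,\qquad S=\|x\|^2,$$
with vectors in $\mathbb C^T$. Let $\mathcal F$ denote the views of $A$ and $B$ at the end of the block. It determines $x$ and $y$. Given $\mathcal F$,
$$
h\sim\mathcal{CN}(\hat h,\beta),\qquad \beta=(K_T)_{11}\le\frac1{1+S}. \tag{2}
$$
The inequality follows by deleting $\|x_B^T\|^2$ from $K_T$. The pair $(g,n_E)$ is independent of $(h,\mathcal F)$. Define
$$
J=\sum_{i=1}^T\mathsf H(y_i|y^{i-1},z^i,g)-T\log\pi e+E\log\beta .
$$
Define $J$ for the reverse link in the same way.

**Lemma 1.** *If $J\le T-1+\epsilon$ for both links in every block, then the key rate is at most $R^\star+2\epsilon/T$.*

*Proof.* Let $\Phi=I(V_A;V_B|V_E)$, where $V_A,V_B,V_E$ are the current views. Initially $\Phi=0$. At the end, Fano's inequality and secrecy give $H(k_A)\le\Phi+o(N)$.

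Revealing the eavesdropper's gains at the start of a block leaves $\Phi$ unchanged. If $Z$ is independent of $V_B$ given $(V_A,V_E)$, then
$$I(V_A;V_B|V_E,Z)\le I(V_A,Z;V_B|V_E)=\Phi,$$
and likewise with $A$ and $B$ exchanged. So public messages and the eavesdropper's outputs do not increase $\Phi$.

At time $i$, reveal the eavesdropper's outputs first. By the chain rule, revealing the legitimate outputs then increases $\Phi$ by
$$
\mathsf H(y_B(i)|V_B,V_E)+\mathsf H(y_A(i)|V_A,V_E)-\mathsf H(y_A(i),y_B(i)|V_A,V_B,V_E).
$$
The first two terms are at most the entropies appearing in the two quantities $J$. The last entropy equals $2\log\pi e+E\log(\det K_{i-1}/\det K_i)$, which telescopes over the block. Since $\det K_0=1-\rho^2$ and $\det K_T\le(K_T)_{11}(K_T)_{22}$, each block increases $\Phi$ by at most $-\log(1-\rho^2)+2(T-1+\epsilon)$. $\square$

### B. A Variational Bound

Put
$$
a=|h|^2,\quad b=|g|^2,\quad j=\frac gh,\quad u=|j|^2,\quad t=\frac u{1+u},\quad W=\frac{\|z-jy\|^2}{1+u}.
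$$
Unconditionally, $t$ is uniform on $[0,1]$ and independent of $a+b$. Also $z-jy=n_E-jn$. Thus, for every protocol,
$$
E[a]=1,\qquad E\log t=-1,\qquad E[W]=T. \tag{3}
$$

We choose two objects as functions of $\mathcal F$:

- A number $\theta\in(0,\beta]$ with $\theta<1$. We set $r=\theta/\beta$ and $\delta=2\theta-\theta^2$.
- An injective map $\varphi$ on $(0,\infty)$ with $\inf\varphi>0$, made of finitely many affine pieces of positive slope.

Let $j_*$ have the phase of $j$ and squared modulus $u_*=\varphi(u)$. Define $t_*$ and $W_*$ by replacing $j$ with $j_*$. Writing $E_{\mathcal F}$ for conditional expectation, set
$$
\begin{aligned}
\Delta_1&=E_{\mathcal F}[W_*-W],\\
\Delta_2&=E_{\mathcal F}\Big[\frac{\delta+(1-\delta)b}{u_*}-a\Big],\\
\Delta_3&=E_{\mathcal F}\log\frac{1+u}{r+u}+\frac{1.65\,\theta}{1-\theta},\\
\Delta&=E_{\mathcal F}\Big[T\log\frac{t_*}t-2\log\frac{u_*}u+\log\varphi'(u)\Big]-\Delta_1-\Delta_2-\Delta_3 .
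\end{aligned}
\tag{4}
$$

**Lemma 2.** *If $\Delta$ is bounded below by an integrable random variable, then $J\le T-1-E[\Delta]$.*

The proof uses the following estimate, established in Appendix A.

**Lemma 3.** *Let $h\sim\mathcal{CN}(\hat h,\beta)$, $\hat g\sim\mathcal{CN}(0,1-\theta)$ and $g-\hat g\sim\mathcal{CN}(0,\theta)$ be independent. Then*
$$
\mathsf H(j|\hat g)\ge\log(\pi e\beta)+E\log\frac{r+u}a-\frac{1.65\,\theta}{1-\theta}.
$$

*Proof of Lemma 2.* Consider the density
$$
q(y|z,g)=\int_{\mathbb C}\frac{|g|^2e^{-|g|^2/|\zeta|^2}}{\pi|\zeta|^4}
\left(\frac{|\zeta|^2}{\pi(1+|\zeta|^2)}\right)^{T}
\exp\left(-\frac{\|z-\zeta y\|^2}{1+|\zeta|^2}\right)d\zeta .
$$
The first factor is the density of $g/h'$ for $h'\sim\mathcal{CN}(0,1)$. Given $\zeta$, the $y_i$ are independent $\mathcal{CN}(z_i/\zeta,1+|\zeta|^{-2})$. The marginal of $y^i$ under $q$ therefore depends on $z$ only through $z^i$. Since entropy is at most cross-entropy,
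$$
\sum_i\mathsf H(y_i|y^{i-1},z^i,g)\le-E\log q(y|z,g). \tag{5}
$$

For the analysis, introduce $z_0=(1/\theta-1-S)^{1/2}g+n_0$ with fresh $\mathcal{CN}(0,1)$ noise $n_0$. The square root is real by (2). Let $\mathcal G=(\mathcal F,z,z_0)$. Given $\mathcal G$, the gain $g$ is $\mathcal{CN}(\hat g,\theta)$ and independent of $h$. Given $\mathcal F$, its posterior mean $\hat g$ is $\mathcal{CN}(0,1-\theta)$.

Draw $\tilde g\sim\mathcal{CN}(\hat g,\theta)$ independently of $(h,g)$ given $\mathcal G$. Then $(\mathcal G,\tilde g)$ has the same law as $(\mathcal G,g)$, and
$$E\big[|\tilde g|^2\,\big|\,\mathcal F,h,g\big]=\delta+(1-\delta)b .$$

Jensen's inequality gives $\log\int F\ge E\log F(X)+\mathsf H(X)$ for a positive function $F$ and a random variable $X$ with a density. Apply it to $q(y|z,\tilde g)$ with $X=j_*$, conditionally on $(\mathcal G,\tilde g)$. The map $j\mapsto j_*$ is injective with Jacobian $\varphi'(u)$. Hence
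$$
\begin{aligned}
E_{\mathcal F}\log q(y|z,g)\ge{}&-(T+1)\log\pi+\mathsf H_{\mathcal F}(j|\hat g)+E_{\mathcal F}\log\varphi'(u)\\
&+E_{\mathcal F}\Big[\log\frac b{u_*^2}-\frac{\delta+(1-\delta)b}{u_*}+T\log t_*-W_*\Big],
\end{aligned}
$$
where $\mathsf H_{\mathcal F}$ is computed for the given value of $\mathcal F$. Insert Lemma 3 and use $b(1+u)/(au^2)=1/t$ to get
$$
E_{\mathcal F}\log q(y|z,g)\ge-T\log\pi+1+\log\beta+E_{\mathcal F}[(T-1)\log t-a-W]+\Delta .
$$
Taking expectations and using (3) and (5) proves the lemma. $\square$

### C. Choice of the Map

By Lemmas 1 and 2, it suffices to make $\Delta\ge0$ for every value of $\mathcal F$. **For the rest of Section III, all expectations are conditional on $\mathcal F$.** The vectors $x,y$ are now fixed, and we assume nothing about them beyond (2).

Define
$$
w=E[a]=|\hat h|^2+\beta,\qquad m=\frac{E[a^2]}w=w+2\beta-\frac{\beta^2}w,\qquad \kappa=\frac w{m+2}.
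$$
Since $\beta\le\min(w,1)$, we have
$$
w+\beta\le m\le\min(2w,\,w+2\beta),\qquad \frac w{2(1+w)}\le\kappa<1,\qquad w(1-\kappa)\le4\kappa. \tag{6}
$$

Take $\theta=\min(\beta,10^{-3})$. Let $\eta$ be the largest number in $(0,1/8]$ such that
$$
\kappa\eta\varepsilon\le65\beta,\qquad\text{where } L=\log(1/\eta),\quad\varepsilon=2\eta L. \tag{7}
$$
Equality holds in (7) unless $\eta=1/8$. In all cases $L\ge2.079$, $\varepsilon\le0.52$ and $\eta\varepsilon<0.065$. Put
$$
u_1=\frac\varepsilon{m+2},\qquad v_0=\frac12-\frac\varepsilon6\in[0.41,0.5].
$$
For $u>u_1$ let $u_*=u$. For $u=u_1v$ with $v\le1$, let
$$
u_*=u_1v_*,\qquad v_*=v+\eta(v_0-v).
$$
This map contracts $(0,u_1]$ into itself, so it is admissible. All integrals over $v$ below run over $[0,1]$ unless marked otherwise.

Given $h$, the variable $u$ is exponential with rate $a$. Its density $f(u)=E[ae^{-au}]$ is decreasing and log-convex, with $f(0)=w$ and $0\le-f'/f\le m$. By Jensen's inequality,
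$$
p:=\Pr(u\le u_1)\ge wu_1e^{-mu_1/2}\ge0.77\,\kappa\varepsilon. \tag{8}
$$

We also need the following fact. For a positive function $k$ on $[0,1]$,
$$
0\le-\frac{k'}k\le c\quad\Longrightarrow\quad\frac12-\frac c{12}\le\frac{\int vk\,dv}{\int k\,dv}\le\frac12. \tag{9}
$$
Indeed, by likelihood-ratio ordering, this mean lies between the means of the densities proportional to $e^{-cv}$ and to $1$. The former is $1/c-1/(e^c-1)\ge1/2-c/12$.

### D. The Gain

We will compare every term of $\Delta$ with $\Gamma=E\log(u_*/u)$. Direct integration and the inequality $(1-s)\log(1-s)\ge-s$ give
$$
\int\log\frac{v_*}v\,dv\ge\frac\eta{1-\eta}\Big(v_0L+v_0\log\frac1{v_0}+v_0-1\Big)\ge\frac{0.3\,\eta L}{1-\eta}.
$$
The last step holds because the bracket increases with $v_0$ and is at least $0.41L-0.225$. Both $\log(v_*/v)$ and $f(u_1v)$ decrease in $v$. Chebyshev's integral inequality and (8) therefore give
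$$
\Gamma\ge\frac{0.3\,p\eta L}{1-\eta}\ge\frac{0.115\,\kappa\varepsilon^2}{1-\eta}. \tag{10}
$$
In particular,
$$
-E\log\varphi'(u)=-p\log(1-\eta)\le\frac{p\eta}{1-\eta}\le2\Gamma. \tag{11}
$$

Next let $D=E[t-t_*]$ and $M=\eta u_1^2w$. Then
$$
D=M\int(v-v_0)k(v)\,dv,\qquad k(v)=\frac{f(u)}{w(1+u)(1+u_*)}.
$$
Here $k(0)$ need not equal $1$, but $\log k\ge-u_1(mv+v+v_*)$. Hence $\int k\ge\exp\int\log k\ge e^{-\varepsilon/2}\ge0.77$. Also $0\le-k'/k\le(m+2)u_1=\varepsilon$. By (9),
$$
D\ge0.77\,M\varepsilon/12>0. \tag{12}
$$

The function $\psi(t)=t+\log(1-t)$ is concave and decreasing. Let $t_0$ be the value of $t$ at $v=v_0$. Since $t_*$ lies between $t$ and $t_0$, we have $\psi(t_*)-\psi(t)\ge\psi'(t_0)(t_*-t)$. Using $t=u(1-t)$, we obtain
$$
E\log\frac{t_*}t-D=\Gamma+E[\psi(t_*)-\psi(t)]\ge\Gamma-\psi'(t_0)D\ge\Gamma. \tag{13}
$$

### E. The Term $\Delta_1$

Averaging over $n_E$ and expanding the square gives
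$$
\Delta_1=D(T-\|y\|^2)+S\,E[(t-t_*)b]-\operatorname{Re}\big(E[\chi\bar h]\,x^\dagger y\big),
$$
where
$$
\chi=\frac{2\sqrt{uu_*}}{1+u_*}-2t=(1-u)(t_*-t)-\frac{(\sqrt{u_*}-\sqrt u)^2}{1+u_*}.
$$
Because $D>0$, we can maximize over $y$. This removes all dependence on the received symbols:
$$
\Delta_1\le TD+S\Big(E[(t-t_*)b]+\frac{|E[\chi h]|^2}{4D}\Big). \tag{14}
$$

For the first term in the bracket, use $b=ua$ and $E[a^2e^{-au}]\le mw$. Keeping only $v>v_0$ and using $u_1\le\varepsilon/2$, we get
$$
E[(t-t_*)b]\le Mmu_1\int_{v_0}^1(v-v_0)\,dv\le0.09\,Mm\varepsilon. \tag{15}
$$

For the second term, $E[\chi h]=u_1\int\chi\,G(u)\,dv$, where a Gaussian integral gives
$$
G(u)=E[hae^{-au}]=\frac{\hat h}{(1+\beta u)^3}\Big(2\beta+\frac{|\hat h|^2}{1+\beta u}\Big)\exp\Big(-\frac{|\hat h|^2u}{1+\beta u}\Big).
$$
This vanishes if $\hat h=0$, so assume $\hat h\ne0$. The ratio $G(u)/G(0)$ is positive and decreasing, with logarithmic derivative at least $-(|\hat h|^2+4\beta)\ge-2m$. By Cauchy–Schwarz, $|G(0)|\le w\sqrt m$.

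The first part of $\chi$ contributes
$$
\eta u_1^2G(0)\int(v_0-v)k_1\,dv,\qquad k_1=\frac{(1-u)\,G(u)}{(1+u)(1+u_*)\,G(0)}\le1 .
$$
We have $0\le-k_1'/k_1\le(2m+4)u_1=2\varepsilon$. By (9), the integral has modulus at most $\varepsilon/6$.

The second part of $\chi$ contributes, in modulus, at most $u_1^2|G(0)|$ times
$$
\int(\sqrt{v_*}-\sqrt v)^2dv\le\int\frac{0.59^2\,\eta^2\,dv}{0.41\eta+3.5v}\le0.1\,\eta^2(L+2.16)\le0.102\,\eta\varepsilon .
$$
Here we used $(\sqrt{v_*}+\sqrt v)^2\ge\eta v_0+4(1-\eta)v$.

Together, $|E[\chi h]|\le0.27\,M\varepsilon\sqrt m$. By (12) and (15), the bracket in (14) is at most $(0.09+0.285)Mm\varepsilon$. Since $S\le1/\beta$ and $m/(m+2)\le\kappa+\beta$, condition (7) gives
$$
SMm\varepsilon=\kappa\varepsilon^2\cdot S\eta\varepsilon\,\frac m{m+2}\le65.1\,\kappa\varepsilon^2 .
$$
With (10), we conclude that
$$
\Delta_1\le TD+213\,\Gamma. \tag{16}
$$

### F. The Term $\Delta_2$

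Since $0\le\delta\le2\theta$ and $b=ua$,
$$
\Delta_2\le2\theta\,E[1/u_*]-E[a(1-u/u_*)]. \tag{17}
$$
The integral $I_0=\int dv/v_*$ satisfies
$$
L+\log\frac1{v_0}\le I_0\le\frac{L+\log(1/v_0)}{1-\eta}\le\frac{1.43\,L}{1-\eta}.
$$

The range $u\le u_1$ contributes at most $wI_0$ to $E[1/u_*]$. By (1) and the concavity of $a\mapsto a\log(1+c/a)$, the range $u>u_1$ contributes at most
$$
E\Big[a\log\Big(1+\frac1{au_1}\Big)\Big]\le w\log\Big(1+\frac1{\kappa\varepsilon}\Big)\le w\Big(L+\log\frac1\kappa\Big).
$$
The last step uses $1+1/\varepsilon\le1/\eta$.

For the second term of (17), note that
$$
\int\Big(1-\frac v{v_*}\Big)dv=\frac{\eta(v_0I_0-1)}{1-\eta}\ge\frac{\eta(0.41L-0.635)}{1-\eta}\ge\frac{0.104\,\eta L}{1-\eta}.
$$
Both $1-v/v_*$ and $E[a^2e^{-au_1v}]$ decrease in $v$. Applying Chebyshev's inequality first in $v$ and then in $a$, we get
$$
E[a(1-u/u_*)]\ge E[a(1-e^{-au_1})]\,\frac{0.104\,\eta L}{1-\eta}\ge wp\,\frac{0.104\,\eta L}{1-\eta}.
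$$
Finally, (6) gives $w\log(1/\kappa)\le w(1-\kappa)/\sqrt\kappa\le4\sqrt\kappa$. Substituting these bounds and (8) into (17) yields
$$
\Delta_2\le\frac{wL}{1-\eta}\big(4.86\,\theta-0.08\,\kappa\eta\varepsilon\big)+8\theta\sqrt\kappa. \tag{18}
$$

### G. Combining the Estimates

Equations (11), (13) and (16) give
$$
\Delta\ge(T-217)\,\Gamma-\Delta_2-\Delta_3. \tag{19}
$$

*Case 1: $\eta<1/8$.* Here $\kappa\eta\varepsilon=65\beta$. Hence $\beta<10^{-3}$, $\theta=\beta$ and $r=1$. Thus $\Delta_3\le2\beta$, and (18) gives $\Delta_2\le8\beta$. By (10), $\Gamma\ge0.115\cdot130L\beta\ge30\beta$. Therefore $\Delta_2+\Delta_3\le\Gamma$.

*Case 2: $\eta=1/8$.* Now (10) gives $\Gamma\ge0.035\kappa$. Since $w\ge\theta$, (6) gives $\theta\le2.002\kappa$. Also $0.08\,\eta\varepsilon\ge4.86\,\theta$. By (18) and (6),
$$
\Delta_2\le11.6\,\theta w(1-\kappa)+8\kappa\sqrt{2.002\,\theta}\le0.41\kappa .
$$
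The second term of $\Delta_3$ is at most $3.31\kappa$.

The first term of $\Delta_3$ vanishes unless $\beta>10^{-3}$, in which case $w>10^{-3}$ and $r\ge10^{-3}$. If $w\ge10^3$, this term is at most $\log(1/r)\le14\kappa$. If $10^{-3}<w<10^3$, then (1) and concavity bound it by
$$
\begin{aligned}
E\log\Big(1+\frac ab\Big)&=\int_0^1E\Big[\frac a{sa+b}\Big]ds\le\int_0^1w\log\Big(1+\frac1{sw}\Big)ds\\
&=w\log(1+1/w)+\log(1+w)\\
&\le\frac w{1+w}\Big(2+\log\big(2+w+1/w\big)\Big)\le18\kappa .
\end{aligned}
$$
Therefore $\Delta_2+\Delta_3\le22\kappa\le630\,\Gamma$.

In both cases, (19) gives $\Delta\ge(T-847)\Gamma\ge0$. Lemmas 1 and 2 now prove Theorem 1. $\square$

## IV. Proof of Theorem 2

Expectations are again unconditional unless marked otherwise. Let $\tau=T-2$. In this section and the next we use the map
$$\varphi(u)=\frac{u+\eta}{1-\eta},$$
with a new choice of $\eta$. Then $t_*=\eta+(1-\eta)t$, and (4) becomes
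$$
\Delta=\tau E_{\mathcal F}\log(1+\eta/u)+\log(1-\eta)-\Delta_1-\Delta_2-\Delta_3. \tag{20}
$$
Put $c=\sqrt{t_*}-\sqrt{(1-\eta)t}$, so that
$$
c^2\le\frac{\eta^2}{\eta+4(1-\eta)t}\le\frac{\eta^2}{t_*}. \tag{21}
$$
The average of $W_*$ over $n_E$ is $(1-t_*)T+\|\sqrt{t_*}\,n+chx\|^2$. With $X=\operatorname{Re}(\bar h\,x^\dagger n)$, this gives
$$
\Delta_1=E_{\mathcal F}\big[\eta(1-t)(\|n\|^2-T)+2c\sqrt{t_*}\,X+c^2aS\big]. \tag{22}
$$
As in (17),
$$
\Delta_2\le E_{\mathcal F}\Big[\frac{2\theta}{u+\eta}-\frac{a\eta}{t_*}\Big]. \tag{23}
$$

Now let $\tau\ge6$. We choose the parameters according to $\beta$.

- If $\beta>1/(\tau+1)$, take $\eta=1/\tau$ and let $\theta$ be a constant that will tend to zero. The terms $2\theta/(u+\eta)$ and $1.65\theta/(1-\theta)$ then vanish uniformly. Bernoulli's inequality gives $\tau\log(1+\eta/u)\ge\log(1+1/u)$, which covers the first term of $\Delta_3$. Also $-\log(1-\eta)\le2/\tau$.
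- If $\beta\le1/(\tau+1)$, take $\theta=\beta$ and $\eta=2\beta/\tau$. Then $r=1$ and $\tau\log(1+\eta/u)\ge2\theta/(u+\eta)$. Also $\Delta_3\le1.65/\tau$ and $-\log(1-\eta)\le0.3/\tau$.

In both cases $\eta\le1/\tau$, and $\eta S\le1$ by (2). So (21) gives $c^2aS\le a\eta/t_*$. Combining (20), (22), (23) and Lemma 2, we obtain
$$
J\le T-1+\frac2\tau+\frac1\tau E\big[(1-t)(\|n\|^2-T)_+\big]+2E[\eta|X|]. \tag{24}
$$
The first expectation is at most $\sqrt T/4$, because $\|n\|^2$ is independent of $t$ and has mean and variance $T$.

For the second, (2) gives $\eta\le\omega(S)$, where $\omega$ is the nonincreasing function
$$
\omega(s)=\frac1\tau\quad(s<\tau),\qquad\omega(s)=\frac2{\tau(1+s)}\quad(s\ge\tau).
$$
Let $S_i$ and $X_i$ be the sums of the first $i$ terms of $S$ and $X$. Given $h$ and the past, $x_i$ is determined and $n_i$ is fresh. Hence
$$
E\big[\omega(S_i)^2X_i^2\,\big|\,h,\text{past}\big]\le\omega(S_{i-1})^2X_{i-1}^2+\frac a2\,\omega(S_i)^2(S_i-S_{i-1}).
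$$
Summing over $i$ gives
$$
E\big[\omega(S)^2X^2\,\big|\,h\big]\le\frac a2\int_0^\infty\omega(s)^2ds=\frac a{2\tau}\Big(1+\frac4{\tau(\tau+1)}\Big).
$$
Since $E\sqrt a=\sqrt\pi/2$, we get $2E[\eta|X|]\le1.312/\sqrt\tau$. Substituting into (24),
$$
\sqrt T\,(J-T+1)\le\frac{2\sqrt T}\tau+\frac T{4\tau}+1.312\sqrt{T/\tau}.
$$
The right side decreases in $T$ and is less than $2.8$ at $T=8$. Lemma 1 with $\epsilon=2.8/\sqrt T$ completes the proof. $\square$

## V. Proof of Theorem 3

In a blockwise protocol, the inputs of a block are independent of its gains and noises, and they determine $\beta$. We condition on these inputs throughout. Use the map of Section IV with
$$
\theta=\frac\beta{1+4\beta}\le\frac15,\qquad\eta=2\theta .
$$
Then $r=1-4\theta$, and (2) gives $\eta S\le2-5\eta$. Put $\Lambda=\log(1/\eta)/(1-\eta)$. Since $t$ is uniform,
$$E[1/t_*]=\Lambda,\qquad E\log(1+\eta/u)=\eta\Lambda .$$

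The first two terms of (22) now have mean zero. By (21) and $E[a|t]\le2$,
$$
E\Delta_1\le\frac{\eta(1-2.5\eta)\log(4/\eta)}{1-\eta}.
$$

For $\Delta_2$, we have $E[b|t]=2t$. Both $1-2t$ and $1/u_*$ decrease in $t$, so $E[(1-2t)/u_*]\ge0$. We may therefore increase $\delta$ to $\eta$, which gives
$$
E\Delta_2\le E\big[(2t_*-\eta)(1/t_*-1)\big]-1=-\eta\Lambda .
$$

The first term of $\Delta_3$ has mean $-E\log(1-4\theta(1-t))$. This is convex in $\theta$, vanishes at $0$, and equals $1-\frac14\log5<0.6$ at $\theta=1/5$. It is thus at most $1.5\eta$. The second term of $\Delta_3$ is at most $1.032\eta$, and $-\log(1-\eta)\le1.278\eta$.

For $T\ge4$, equation (20) now yields
$$
\begin{aligned}
\frac{1-\eta}\eta\,E\Delta&\ge3\log\frac1\eta-3.81(1-\eta)-(1-2.5\eta)\Big(\log\frac1\eta+1.39\Big)\\
&=(2+2.5\eta)\log\frac1\eta+7.285\,\eta-5.2 .
\end{aligned}
$$
The last expression is convex on $(0,0.4]$. At $\eta=1/4$ its value exceeds $0.26$ and its derivative lies in $(0,0.26)$. Its tangent there is positive on $(0,0.4]$, so $E\Delta\ge0$. Lemmas 1 and 2 complete the proof. $\square$

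## VI. Proof of Corollary 1

The limits exist because the capacities are nondecreasing in $P$. It remains to show that blockwise protocols without public discussion approach $R^\star$. This part is due to Khisti, and we recall it.

Fix positive numbers $P_1,P_2,Q_1,Q_2,\epsilon$. Put $\alpha=P_1/(1+P_1)$ and $\alpha_1=\alpha^2/(\alpha+Q_1)$. By [1, Proposition 2], for all sufficiently large $P$ the separation scheme, which is blockwise, achieves the rate
$$\frac{R_{\rm I}+(T-1)R_{\rm II}}{(1+\epsilon)T}$$
without public discussion, where
$$
\begin{aligned}
R_{\rm I}&=-2\log(1-\alpha\alpha_1\rho^2)+\log(1-\alpha_1^2\rho^2),\\
R_{\rm II}&=2E\log\Big(1+\frac{P_2a}{(1+Q_2)(1+P_2b)}\Big)-2\log\Big(1+\frac{(1-\alpha_1)P_2}{1+Q_2}\Big).
\end{aligned}
$$
The conditions of that proposition only require $P$ and the non-coherent communication rate to exceed constants determined by the fixed parameters. They therefore hold for large $P$.

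After taking $P\to\infty$, let $P_1\to\infty$ and $Q_1,Q_2,\epsilon\to0$. Finally let $P_2\to\infty$. Then $R_{\rm I}\to-\log(1-\rho^2)$, and monotone convergence gives $R_{\rm II}\to2E\log(1+a/b)=2$. The rate tends to $R^\star$. $\square$

## VII. Conclusion

For $T\ge1000$, we have determined the high-SNR secret-key capacity of the reciprocal Rayleigh block-fading channel. Not knowing the channel costs exactly one symbol per block in each direction, and neither feedback nor public discussion recovers any of it. For blockwise protocols the same holds for all $T\ge4$.

For unrestricted protocols with $T<1000$, the exact value remains open. Theorem 2 narrows the gap when $T\ge8$, and Theorem 3 shows that for $T\ge4$ any improvement on $R^\star$ must use feedback within a block. The capacity at finite SNR and other fading laws also remain to be studied.

## Appendix A: Proof of Lemma 3

Fix $\hat g$. The change of variables $g=jh$ gives
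$$
\mathsf H(j)=\log(\pi e\beta)+\log(\pi e\theta)-E\log a-\mathsf H(h|j). \tag{25}
$$

The vector $\xi=(h/\sqrt\beta,\,g/\sqrt\theta)$ is complex Gaussian with identity covariance. Its mean has squared norm $\lambda=|\hat h|^2/\beta+|\hat g|^2/\theta$. Specifying $j$ is the same as specifying the complex line through $\xi$. An isometric coordinate on this line is $s=h\sqrt{(r+u)/\theta}$. Let $s_0$ be the coordinate of the projection of the mean onto the line, and put $\mu=|s_0|^2$.

Lebesgue measure on $\mathbb C^2$ is proportional to the product of $|s|^2ds$ and the unitarily invariant measure on lines. Given $j$, the density of $s$ is therefore
$$\frac{|s|^2e^{-|s-s_0|^2}}{\pi(1+\mu)} .$$
Its mean is $s_0(\mu+2)/(\mu+1)$, and its second absolute moment is $(\mu^2+4\mu+2)/(\mu+1)$. Its variance is thus $1+(1+\mu)^{-2}$. The Gaussian maximum-entropy bound gives
$$
\mathsf H(h|j)\le E\log\frac{\pi e\theta}{r+u}+E\big[(1+\mu)^{-2}\big]. \tag{26}
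$$

Under the invariant measure on lines, $\mu$ is uniform on $[0,\lambda]$. Integrating out $s$ shows that its actual density is $\lambda^{-1}(1+\mu)e^{\mu-\lambda}$ on that interval.

Now average over $\hat g$. The variable $\lambda$ is a shifted exponential, with density at most $\theta/(1-\theta)$. By (1),
$$
\begin{aligned}
E\big[(1+\mu)^{-2}\big]&\le\frac\theta{1-\theta}\int_0^\infty\frac1{1+\mu}\int_\mu^\infty\frac{e^{\mu-\lambda}}\lambda\,d\lambda\,d\mu\\
&\le\frac\theta{1-\theta}\int_0^\infty\frac{\log(1+1/\mu)}{1+\mu}\,d\mu=\frac{\pi^2}6\cdot\frac\theta{1-\theta}.
\end{aligned}
$$
Since $\pi^2/6<1.65$, the lemma follows from (25) and (26). $\square$
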